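# The semi-invertible Oseledets theorem beyond quasi-compactness and integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semi-invertible Oseledets theorem of González-Tokman and Quas, and its later extensions, split finite-dimensional fast spaces off a quasi-compact, log-integrable cocycle. We remove each of these two hypotheses. First, on arbitrary Banach spaces we give a necessary and sufficient finite-time condition for a tempered equivariant splitting in which both summands may be infinite-dimensional. The estimates are dimension-free. Second, we show that the exceptional Oseledets spaces exist as soon as the top exponent is finite. As an application, every log-integrable invertible cocycle on a separable Hilbert space splits exactly at the gaps of its asymptotic singular spectrum. Unless that spectrum contains an interval, the Oseledets limit exists in operator norm.

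## 1. Introduction

### Previous results

González-Tokman and Quas [GTQ1], building on [LL, FLQ], proved the following. Let $L$ be a strongly measurable cocycle on a separable Banach space, over an invertible ergodic base. Suppose that $\log^+\|L\|$ is integrable and that the top exponent exceeds the index of compactness $\kappa^*$. Then each exponent above $\kappa^*$ has a finite-dimensional equivariant space, and these spaces split off equivariantly.

Shorter proofs appear in [GTQ2] and in [Lee], which also makes the measurability statement precise. Norm-measurable cocycles on nonseparable spaces are treated in [Th, FLQ, Bl], and compact cocycles on fields of Banach spaces in [GVR].

The most general version I know is due to Zaidan [Za]. It allows nonseparable spaces such as $BV$ under weak measurability hypotheses, and it gives effective estimates. It still assumes integrability and quasi-compactness. Its fast spaces are finite-dimensional, and its constants depend on the exponents above the gap and on their multiplicities.

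Uniform splittings are obtained from singular value gaps in [BG, BM, QTZ], again with finite-dimensional fast spaces. Outside the quasi-compact setting, Ruelle [Ru] treats unitary-plus-compact operators. Bowen, Hayes and Lin [BHL] treat tracial von Neumann algebras, with convergence in a trace metric. For norm convergence of $|T^n|^{1/n}$ for a single operator, see [NS].

### Setting

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a complete probability space $(\Omega,\mathbb P)$. A *cocycle* is a family of bounded operators $L_\omega:X_\omega\to X_{\sigma\omega}$ between real or complex Banach spaces. No separability, injectivity or measurability is assumed unless stated.

Put $L^n_\omega=L_{\sigma^{n-1}\omega}\cdots L_\omega$. Call $L$ *integrable* if $\|L_\omega\|\le e^{g(\omega)}$ for some $0\le g\in L^1$. All assertions are made on an invariant set of full measure.

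**Definition.** For real $a<b$, an *$(a,b)$-splitting* is a family of bounded projections $P_\omega$, with ranges $E_\omega$ and kernels $F_\omega$, such that:

- $L_\omega P_\omega=P_{\sigma\omega}L_\omega$, and $L_\omega:E_\omega\to E_{\sigma\omega}$ is bijective;
- for every $\varepsilon>0$ there is a measurable $K_\varepsilon\ge1$ with $K_\varepsilon(\sigma^{\pm1}\omega)\le e^\varepsilon K_\varepsilon(\omega)$ and

$$\|L^n_\omega(I-P_\omega)\|\le K_\varepsilon(\omega)e^{(a+\varepsilon)n},\qquad \|L^{-n}_\omega P_\omega\|\le K_\varepsilon(\omega)e^{-(b-\varepsilon)n}\qquad(n\ge0).\tag{1.1}$$

Negative iterates are taken in $E$. The norms of the projections are then tempered, and

$$\|P_\omega x\|\le K_\varepsilon(\omega)e^{-(b-2\varepsilon)n}\|L^n_\omega x\|.\tag{1.2}$$

For any $r\in(a,b)$ we have

$$\begin{aligned}F_\omega&=\{x:\sup_n e^{-rn}\|L^n_\omega x\|<\infty\},\\ E_\omega&=\{x: x\text{ has a backward orbit }(x_{-n})\text{ with }\sup_n e^{rn}\|x_{-n}\|<\infty\}.\end{aligned}\tag{1.3}$$

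This follows from (1.1), (1.2) and $(I-P)x=L^n(I-P)x_{-n}$. So the splitting is determined by $r$. We call it the splitting *at $r$* and write $E^r,F^r$. If there are splittings at $r'<r$, then $E^r\subset E^{r'}$ and $F^{r'}\subset F^r$.

### Removing quasi-compactness

Consider two conditions on finite products. They are asymptotic forms of finite ascent and finite descent.

**Asc$_n(a,b)$.** Every $x\in X_\omega$ with $\|x\|\le1$ and $\|L^{n+1}_\omega x\|\le e^{b(n+1)}$ is at distance at most $1/2$ from $\{w:\|L^n_\omega w\|\le e^{an}\}$.

**Des$_n(a)$.** Every $x\in X_\omega$ satisfies $\operatorname{dist}(L^n_\omega x,\operatorname{ran}L^{n+1}_{\sigma^{-1}\omega})\le e^{an}\|x\|$.

**Theorem A.** *An integrable cocycle has an $(a,b)$-splitting if and only if, whenever $a<a'<b'<b$:*

1. *there are a measurable set $G$ of positive measure and $N\ge1$ such that* Asc$_n(a',b')$ *holds for all $\omega\in G$ and $n\ge N$;*
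2. *almost surely,* Des$_n(a')$ *holds for infinitely many $n$.*

Proposition 2 gives bounds for $K_\varepsilon$ that involve neither the spaces nor $\dim E$. For a strongly measurable cocycle on a separable space, Asc$_n$ is a measurable event, since it can be tested on a countable dense set. Condition 1 can then be replaced by "almost surely, Asc$_n(a',b')$ holds for all large $n$".

### Removing integrability

The Bernstein numbers of an operator $A$ are
$$s_k(A)=\sup_{\dim U=k}\ \inf_{x\in U,\ \|x\|=1}\|Ax\|,$$
with $s_k=0$ if the domain has dimension less than $k$. The packing number $p_q(A)$ is the supremum of $\min_{i\ne j}\|Ax_i-Ax_j\|$ over $x_0,\dots,x_q$ in the unit ball.

**Theorem B.** *Suppose that all the functions $s_k(L^n_\omega)$ are measurable and that*
$$\limsup_n\tfrac1n\log\|L^n_\omega\|<\infty\quad\text{almost surely}.\tag{1.4}$$
*Then $\mu_k=\limsup\frac1n\log s_k(L^n_\omega)$ is almost surely constant. Let $\lambda_1>\lambda_2>\cdots$ be the distinct values of $\mu_k$ above $\kappa=\inf_k\mu_k$, let $m_j$ be their multiplicities, and put $d_j=m_1+\dots+m_j$. There are closed subspaces with*
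$$V_1(\omega)=X_\omega,\qquad V_j(\omega)=Y_j(\omega)\oplus V_{j+1}(\omega),\qquad \dim Y_j(\omega)=m_j,$$
*such that $L_\omega Y_j(\omega)=Y_j(\sigma\omega)$, $L_\omega V_j(\omega)\subset V_j(\sigma\omega)$, and the following hold.*

1. *We have $\limsup\frac1n\log\|L^n_\omega|_{V_{j+1}}\|=\mu_{d_j+1}$. For $x\in V_j\setminus V_{j+1}$, the sequence $\frac1n\log\|L^n_\omega x\|$ has upper limit $\lambda_j$ and converges to it along a set of density one.*
2. *The splitting is unique among such splittings whose projections are bounded on some set of positive measure.*
3. *If the upper limits defining $\mu_1,\dots,\mu_{d_j}$ are limits, then $\frac1n\log\|L^n_\omega x\|$ converges for every $x\notin V_{j+1}$.*
4. *If $L$ is integrable, all the $\mu_k$ are limits, and $(Y_1\oplus\dots\oplus Y_j,\,V_{j+1})$ is an $(a,b)$-splitting whenever $\mu_{d_j+1}<a<b<\lambda_j$. If the packing numbers are also measurable, then $\kappa=\kappa^*$.*

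Hypothesis (1.4) cannot be weakened. By the uniform boundedness principle, it holds whenever the growth rates of individual vectors are bounded above.

Section 5 shows that the measurability hypotheses, and measurability of the projections, are automatic for Borel cocycles. Thus Theorem B contains the theorem of [GTQ1], with measurability understood as in [Lee]. The integrable case is essentially known [Lee, Za]. The new part of Theorem B is that (1.4) suffices.

### Hilbert spaces

Let $\Omega$ be a Lebesgue space and $\mathcal H$ a separable infinite-dimensional complex Hilbert space. Let $L_\omega$ be a strongly measurable family of invertible operators on $\mathcal H$ with $\log^+\|L^{\pm1}\|\in L^1$. Put
$$\Lambda_n(\omega)=\tfrac1n\log|L^n_\omega|,\qquad \Sigma=\bigcap_N\overline{\bigcup_{n\ge N}\operatorname{spec}\Lambda_n(\omega)},$$
where $|A|=(A^*A)^{1/2}$. Define $\Sigma_e\subset\Sigma$ in the same way from the essential spectra.

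**Theorem C.** *The sets $\Sigma$ and $\Sigma_e$ are nonempty, compact and almost surely constant. Moreover:*

1. *$L$ has an $(a,b)$-splitting if and only if $(a,b)\cap\Sigma=\varnothing$.*
2. *Each isolated point $\lambda$ of $\Sigma$ has a nonzero equivariant space $Y_\lambda$, with $\mathcal H=E^r\oplus Y_\lambda\oplus F^{r'}$ for $r'<\lambda<r$ close to $\lambda$. For $0\ne y\in Y_\lambda$, we have $\frac1n\log\|L^n_\omega y\|\to\lambda$ as $n\to\pm\infty$.*
3. *Let $I$ be a component of $\mathbb R\setminus\Sigma_e$. Either $I\subset\Sigma$, or every $\lambda\in\Sigma\cap I$ is isolated and has $\dim Y_\lambda<\infty$.*
4. *If $\Sigma$ has empty interior, then almost surely $|L^n_\omega|^{1/n}$ converges in operator norm and $\lim\frac1n\log\|L^n_\omega x\|$ exists for every $x\ne0$.*

In these terms, the quasi-compact theorem describes only the component of $\mathbb R\setminus\Sigma_e$ that is unbounded above.

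## 2. A maximum principle

Volumes are not available when the fast space is infinite-dimensional. We replace them by the following lemma, which plays the role of the Morse lemma in hyperbolic geometry.

Let $J$ be a finite interval of integers. Take Banach spaces $X_m$ for $m\in J$ and bounded operators $X_m\to X_{m+1}$, with products $A_{m,n}:X_m\to X_n$. For $x\in X_m$ and $j\ge m$, write $|x|_j=\|A_{m,j}x\|$.

**Lemma 1.** *Let $0<\theta<1$ and $c>0$. Let $\ell\ge1$ be an integer, $H=e^{c\ell}$, and $T\subset J$. Assume:*

- **(H1)** *Any $\ell$ consecutive integers of $J$ include an element of $T$.*
- **(H2)** *$\|A_{m,n}\|\le H$ when $0\le n-m\le\ell$.*
- **(H3)** *If $m\in T$ and $m<n\in J$, every $x\in X_m$ can be written $x=u+w$ with*
$$|u|_m\le\min\{|x|_m,\ H\theta^{n-m}(|x|_n+\theta^{n-m}|x|_m)\},\qquad \max\{|w|_{n-1},|w|_n\}\le H\theta^{n-m}|x|_m.$$

*Then there is $C=C(\theta,c)$ such that, for all $m\le j\le n$ in $J$ and $x\in X_m$,*
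$$|x|_j\le e^{C\ell}\big(\theta^{j-m}|x|_m+\theta^{n-j}|x|_n\big).\tag{2.1}$$

*Proof.* Put $S=(1-\theta)^{-1}$. Choose an integer $k=k(\theta,c)$ with $48Se^{4c}\theta^k\le1$, and set $q=k\ell$. Then
$$48SH^4\theta^q\le1.$$
Let $B\ge1$ be the least constant such that
$$|x|_j\le B(|x|_m+|x|_n)\quad\text{for all } m\in T,\ m\le j\le n\in J,\ x\in X_m.$$
It is finite because $J$ is finite. We shall bound $B$ in terms of itself.

Fix $m\in T$, $m+q\le j\le n$ and $x\in X_m$. Put $\alpha=|x|_m$ and $\beta=|x|_n$, and write $x=u+w$ by (H3).

*The slow part.* Set $w_n=w$, so that $|w_n|_m\le2\alpha$. For $i=n-1,\dots,j$, apply (H3) on $[m,i]$ to write $w_{i+1}=u_i+w_i$. We claim that
$$|w_i|_m\le3\alpha,\qquad \max\{|w_i|_{i-1},|w_i|_i\}\le3H\theta^{i-m}\alpha.$$
This holds for $i=n$. If it holds for all indices above $i$, then (H3) gives the second inequality for $i$, together with
$$|u_i|_m\le6H^2\theta^{i-m}\alpha,\qquad |u_i|_i\le6H\theta^{i-m}\alpha.$$
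Summing gives $|w_i|_m\le2\alpha+6SH^2\theta^q\alpha\le3\alpha$, which proves the claim.

Now $w=w_j+\sum_{i=j}^{n-1}u_i$. Applying the definition of $B$ to $u_i$ on $[m,i]$, we get
$$|w|_j\le(3H+12SH^2B)\theta^{j-m}\alpha\le15SH^2B\,\theta^{j-m}\alpha.$$

*The fast part.* Put $\beta'=\beta+H\theta^{n-m}\alpha$. Then $|u|_n\le\beta'$ and $|u|_m\le H\theta^{n-m}\beta'$.

Let $m=t_0<\dots<t_p$ be the elements of $T$ in $[m,\min(j,n-q)]$. By (H1), consecutive ones differ by at most $\ell$, and $j-t_p<q+\ell$. Set $v_0=u$. For $i=1,\dots,p$, apply (H3) on $[t_i,n]$ to write
$$y_i:=A_{t_{i-1},t_i}v_{i-1}=v_i+z_i,$$
where $v_i$ is the first summand in (H3). We claim that
$$|v_i|_n\le2\beta',\qquad |v_i|_{t_i}\le3H\theta^{n-t_i}\beta'.$$
This holds for $i=0$. If it holds below $i$, then $|y_i|_{t_i}\le3H^2\theta^{n-t_i}\beta'\le\beta'$. So (H3) gives the second inequality for $i$, together with
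$$|z_i|_{t_i}\le6H^2\theta^{n-t_i}\beta',\qquad |z_i|_n\le3H^3\theta^{n-t_i}\beta'.$$
Summing gives $|v_i|_n\le\beta'+3SH^3\theta^q\beta'\le2\beta'$, which proves the claim.

Estimate $|v_p|_j$ by (H2), and each $|z_i|_j$ by the definition of $B$. This gives
$$|u|_j\le(3H^{k+2}+9SH^3B)\,\theta^{n-t_p}\beta'.$$

*Conclusion.* Since $n-t_p\ge\max(q,n-j)$, we have proved
$$|x|_j\le15SH^2B\,\theta^{j-m}\alpha+(3H^{k+2}+9SH^3B)\,\theta^{\max(q,n-j)}(\beta+H\theta^{j-m}\alpha).\tag{2.2}$$
The right side is at most
$$(24SH^4\theta^qB+3H^{k+3})(\alpha+\beta)\le(B/2+3H^{k+3})(\alpha+\beta).$$
For $j<m+q$, the same bound on $|x|_j$ follows from (H2). Minimality of $B$ therefore gives $B\le6H^{k+3}$.

Substituting in (2.2) proves (2.1) when $m\in T$ and $j\ge m+q$. For general $m$, (2.1) follows from (H2) if $j<m+q+\ell$. Otherwise, first move $x$ forward to the next element of $T$, which costs a factor $e^{C\ell}$. ∎

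## 3. Proof of Theorem A

Let $g$ be as in the definition of integrability. Fix a set $G$ of positive measure and $N\ge1$. Given $\omega$, call a time $t$ *good* if $\sigma^t\omega\in G$.

Let $\ell(\omega,R)$ be the least integer $\ell\ge N$ such that every block of $\ell$ consecutive integers meeting $[-R,R]$ contains a good time and satisfies
$$\sum_{t\in\text{block}}g(\sigma^t\omega)\le\Big(1+\int g\Big)\ell.$$
By Birkhoff's theorem for $\sigma^{\pm1}$, sums of $g$ and of $1_G$ over subintervals of $[-2R,2R]$ differ from their means by $o(R)$, uniformly. Hence $\ell(\omega,R)=o(R)$ almost surely. Therefore
$$h_\varepsilon(\omega)=\sup_{R\in\mathbb Z_{\ge0}}\big(\ell(\omega,R)-\varepsilon R\big)$$
is measurable, finite and at least $1$. Since $\ell(\sigma^{\pm1}\omega,R)\le\ell(\omega,R+1)$, we have $h_\varepsilon(\sigma^{\pm1}\omega)\le h_\varepsilon(\omega)+\varepsilon$.

**Proposition 2.** *Suppose that $L$ is integrable and that* Asc$_n(a,b)$ *holds for $\omega\in G$ and $n\ge N$. Suppose also that one of the following holds almost surely:*

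- **(i)** Des$_n(a)$ *holds for infinitely many $n$;*
- **(ii)** *for a fixed $d\ge1$, $\limsup\frac1n\log s_{d+1}(L^n_\omega)<a<b<\limsup\frac1n\log s_d(L^n_\omega)$.*

*Then $L$ has an $(a,b)$-splitting. There are $C,\varepsilon_0>0$, depending only on $a$, $b$ and $\int g$, such that for $0<\varepsilon\le\varepsilon_0$ and $n\ge0$,*
$$\max\big\{e^{-an}\|L^n_\omega(I-P_\omega)\|,\ e^{bn}\|L^{-n}_\omega P_\omega\|\big\}\le e^{C(h_\varepsilon(\omega)+\varepsilon n)}.$$

*Proof.* Multiply $L$ by a scalar and add a constant to $g$, which does not change $\ell(\omega,R)$. We may then assume $a=-\gamma$ and $b=\gamma>0$. Put $\theta=e^{-\gamma}$. Fix $\omega$, and use the notation of Section 2 along its orbit, with $X_m=X_{\sigma^m\omega}$.

**Step 0: Lemma 1 applies.** Take $J=[-R,R]$ and $\ell=\ell(\omega,R)$, and let $T$ be the set of good times in $J$. Put $M=e^{(1+\int g)\ell}$ and $c=\int g+\gamma+3$. Then (H1) holds, and (H2) holds even with $M$ in place of $H$.

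For (H3), take $m\in T$ and $|x|_m=1$. If $n-m\le N$, take $u=0$. Otherwise put
$$k=n-m-1,\qquad \tau=\theta^{k+1}(|x|_n+3M\theta^k).$$
Start with $x_0=x$. As long as $(2/3)^i>\tau$, apply Asc$_k$ to $(3/2)^ix_i$ to get $x_{i+1}=x_i-w_i$ with
$$|x_{i+1}|_m\le(2/3)^{i+1},\qquad |w_i|_{n-1}\le(2/3)^i\theta^k.$$
This is allowed because $|x_i|_n\le|x|_n+3M\theta^k=\tau\theta^{-k-1}$.

When the process stops, set $u=x_i$ and $w=x-u$. Then $|u|_m\le\min(1,\tau)$ and $\max\{|w|_{n-1},|w|_n\}\le3M\theta^k$. Since $H\ge3M/\theta$, this proves (H3).

*Conventions.* Write $h=h_\varepsilon(\omega)$. The letter $C$ denotes constants depending only on $\gamma$ and $c$, and $\varepsilon$ is small in terms of these. The notation $U\lesssim_nV$ means $U\le e^{C(h+\varepsilon n)}V$. An integer $n$ is *large* if $n\ge Ch$ for a suitable $C$. Thus any given factor $e^{C(h+\varepsilon n)}$ is at most $\theta^{-n/2}$ for large $n$.

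For $-n\le i\le j\le n$ we have $\|A_{i,j}\|\lesssim_ne^{c(j-i)}$. By Lemma 1,
$$|x|_j\lesssim_n\theta^j|x|_0+\theta^{n-j}|x|_n\qquad(x\in X_0,\ 0\le j\le n).\tag{3.1}$$

**Step 1: the slow space.** Let $F_m\subset X_m$ be the space of vectors with bounded forward orbit. Then $A_{m,n}^{-1}F_n=F_m$.

Let $x\in F_0$. For $j\ge j_0=\lceil Ch\rceil$, (3.1) gives $|x|_j\le\frac12(|x|_0+|x|_{2j})$. Taking suprema gives $\sup_{j\ge j_0}|x|_j\le|x|_0$. Using (3.1) again with $n=\max(2j,j_0)$, we obtain
$$|x|_j\lesssim_j\theta^j|x|_0\qquad(x\in F_0,\ j\ge0).\tag{3.2}$$
In particular $F_0$ is closed. The same holds at every time $m$, with $h$ replaced by $h+\varepsilon|m|$. The induced maps $Q_{m,n}:X_m/F_m\to X_n/F_n$ are injective.

**Step 2: vectors away from $F$ grow.** Suppose that $0$ is good, $|x|_0=1$ and $\operatorname{dist}(x,F_0)\ge1/2$. We show that
$$\theta^{-n}\lesssim_n|x|_n\quad\text{for large }n.\tag{3.3}$$
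The argument is a Cauchy sequence construction in the manner of [Ra].

Write $x=u+w_n$ by (H3) on $[0,n]$, so that $|w_n|_0\le2$. For $i>n$, successively write $w_{i-1}=u_i+w_i$ by (H3) on $[0,i]$, using $R=i$. As long as the earlier $w$'s have norm at most $3$, we have
$$|w_{i-1}|_i+|w_i|_i\lesssim_i\theta^i,\qquad\text{and hence}\qquad |u_i|_0+|u_i|_i\lesssim_i\theta^i.$$
By (3.1), $\max_{0\le j\le i}|u_i|_j\lesssim_i\theta^i$. For large $n$, these bounds sum over $i>n$ to at most $1/8$.

It follows inductively that all the $w_i$ have norm at most $3$, and that they converge to some $w$. Moreover $|w|_j\le|w_j|_j+1/8$ for $j\ge n$, so $w\in F_0$. Thus $1/2\le|x-w|_0\le|u|_0+1/8$. Since $|u|_0\lesssim_n\theta^n|x|_n+\theta^{2n}$, (3.3) follows.

**Step 3: the quotient expands.** Keep $x$ and a large $n$ as in Step 2. Let $f\in F_n$ and $\rho=\|A_{0,n}x-f\|$. For $0\le p\le n$, (3.2) at time $n$ gives
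$$|x|_{n+p}\lesssim_n\theta^p(|x|_n+\rho)+e^{cp}\rho.$$
Combining this with (3.1) on $[0,n+p]$ gives
$$|x|_n\le D\big(\theta^n+\theta^{2p}|x|_n+e^{cp}\rho\big),\qquad D=e^{C(h+\varepsilon n)}.$$
Choose the least $p$ with $D\theta^{2p}\le1/4$. Then $p\le C(h+\varepsilon n)\le n$ for large $n$. Also $D\theta^n\le|x|_n/4$ for large $n$, by (3.3). Hence $\theta^{-n}\lesssim_n|x|_n\lesssim_n\rho$.

Every nonzero class in $X_0/F_0$ has a scalar multiple represented by such an $x$. So, when $0$ is good,
$$\|\xi\|\lesssim_n\theta^n\|Q_{0,n}\xi\|\qquad(\xi\in X_0/F_0).\tag{3.4}$$
We have proved this for $n\ge n_0=\lceil Ch\rceil$. It follows for $n<n_0$ from $Q_{0,n_0}=Q_{n,n_0}Q_{0,n}$ and $\|Q_{n,n_0}\|\le e^{Ch}$. The corresponding estimate holds from every good starting time.

**Step 4: the quotient maps are onto.** Let $s<t$ be good times.

In case (i), take $i\le t$ and $x\in X_i$. Along a subsequence of $n$, there are $y_n\in X_{i-1}$ with $\|A_{i,i+n}x-A_{i-1,i+n}y_n\|\to0$. By (3.4) at time $t$, we get $Q_{i-1,t}[y_n]\to Q_{i,t}[x]$. Thus $\operatorname{ran}Q_{i,t}\subset\overline{\operatorname{ran}Q_{i-1,t}}$. By induction, $Q_{s,t}$ has dense range. It is bounded below by (3.4), so it is onto.

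In case (ii), $F_t$ has codimension $d$ at every good time. A smaller codimension would give $s_d(A_{t,t+n})\le\|A_{t,t+n}|_{F_t}\|$, which by (3.2) contradicts (ii). A larger one would give a $(d+1)$-dimensional subspace meeting $F_t$ trivially, which by (3.4) also contradicts (ii). So the injective map $Q_{s,t}$ is onto.

In both cases all the one-step factors are injective, and good times are unbounded in both directions. Hence every $Q_{m,n}$ is bijective.

Given $n\ge0$, choose a good time $s\le-n$ with $-n-s\le h+\varepsilon n$. Since $Q_{-n,0}^{-1}=Q_{s,-n}Q_{s,0}^{-1}$, (3.4) at time $s$ gives
$$\|Q_{-n,0}^{-1}\|\lesssim_n\theta^n.\tag{3.5}$$
Here $0$ need not be good.

**Step 5: the fast space.** As in [GTQ1], we push forward from the distant past. Given $x\in X_0$, use (3.5) to choose representatives $y_n\in X_{-n}$ of $Q_{-n,0}^{-1}[x]$ with $\|y_n\|\lesssim_n\theta^n\|x\|$. Then
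$$f_n=A_{-n-1,-n}y_{n+1}-y_n\in F_{-n},\qquad\|f_n\|\lesssim_n\theta^n\|x\|.$$
By (3.2), the limits
$$x_{-k}=\lim_nA_{-n,-k}y_n=y_k+\sum_{n\ge k}A_{-n,-k}f_n$$
exist and satisfy $\|x_{-k}\|\lesssim_k\theta^k\|x\|$. They form a backward orbit, and $x-x_0\in F_0$.

Let $E_m\subset X_m$ be the space of vectors having a bounded backward orbit. A backward orbit of a vector in $F_0$ stays in $F$, so (3.2) gives $E_0\cap F_0=\{0\}$. Therefore $X_0=E_0\oplus F_0$, with projection $Px=x_0$.

The map $A_{0,1}$ sends $E_0$ onto $E_1$. It is injective on $E_0$ because its kernel lies in $F_0$. The bounds on $x_{-k}$, together with (3.2), give the stated estimates. The functions $e^{Ch_{\varepsilon'}}$, with $\varepsilon'\le\min(\varepsilon_0,\varepsilon/C)$, serve as $K_\varepsilon$. ∎

**Proof of Theorem A.** If conditions 1 and 2 hold, Proposition 2 gives splittings for an increasing sequence of intervals exhausting $(a,b)$. They coincide by (1.3), and so form an $(a,b)$-splitting.

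Conversely, suppose there is an $(a,b)$-splitting. If $\|x\|\le1$ and $\|L^{n+1}_\omega x\|\le e^{b'(n+1)}$, then (1.2) gives
$$\|P_\omega x\|\le K_\varepsilon(\omega)e^{-(b-b'-2\varepsilon)(n+1)}.$$
Take $\varepsilon$ small and $w=(I-P_\omega)x$. Then Asc$_n(a',b')$ holds for all sufficiently large $n$, uniformly on any set where $K_\varepsilon$ is bounded. Since $L^n_\omega P_\omega x\in\operatorname{ran}L^{n+1}_{\sigma^{-1}\omega}$, (1.1) also gives Des$_n(a')$ for all sufficiently large $n$. ∎

**Remark.** If $g$ is constant and every time is good, then $h_\varepsilon=N$, and we may let $\varepsilon\to0$. The proof uses only one orbit. So a bounded two-sided sequence of operators satisfying Asc$_n$ and Des$_n$ at all times, for all $n\ge N$, has a uniform exponential dichotomy with constant $e^{CN}$. This is a theorem of Bochi–Gourmelon type in which both summands may be infinite-dimensional.

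## 4. Proof of Theorem B

We use standard comparisons between singular numbers and volumes (compare [GTQ2, BM]). Let
$$c_k(A)=\inf\{\|A|_W\|:W\text{ closed},\ \operatorname{codim}W<k\},\qquad\Delta_k(A)=\sup|\det(f_i(Ax_j))_{i,j\le k}|.$$
The last supremum is over vectors $x_j$ and functionals $f_i$ of norm at most $1$.

**Lemma 3.** *We have $\Delta_k(BA)\le\Delta_k(B)\Delta_k(A)$, and*
$$s_1\cdots s_k\le c_1\cdots c_k\le\Delta_k\le(k!)^2s_1\cdots s_k,\qquad s_k\le c_k\le(k!)^2s_k.$$

*Proof.* Expanding the vectors $Ax_j$ in an Auerbach basis of their span factors the determinant for $BA$, and gives submultiplicativity. Dimension counting gives $s_k\le c_k$.

For the lower bound on $\Delta_k$, choose successively $x_j\in\bigcap_{i<j}\ker(f_iA)$ and $f_j$ with $|f_j(Ax_j)|\ge c_j-\delta$. The matrix is triangular. Now let $\delta\to0$.

For the upper bound, take linearly independent $x_j$. Their span contains $z=\sum t_jx_j$ with $\max|t_j|=1$ and $\|Az\|\le ks_k$. Replace a vector $x_j$ having $|t_j|=1$ by $z$, and expand along that column. This gives $\Delta_k\le k^2s_k\Delta_{k-1}$.

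The last inequality follows by division. If $s_{k-1}=0$, then $A$ has rank less than $k-1$, and $c_k=0$. ∎

**The integrable case.** By Lemma 3, $(k!)^4s_1\cdots s_k$ is submultiplicative. Kingman's theorem and the monotonicity of $s_k$ in $k$ show that each $\mu_k$ is an almost surely constant limit in $[-\infty,\infty)$.

Let $\mu_{d+1}<a<b<\mu_d$. For $n$ beyond a measurable threshold,
$$((d+1)!)^2s_{d+1}(L^n_\omega)<\tfrac12e^{an},\qquad s_d(L^{n+1}_\omega)>5e^{b(n+1)},\qquad\|L_{\sigma^n\omega}\|e^{an}\le e^{b(n+1)}.$$
Choose a closed $W$ of codimension at most $d$ with $\|L^n_\omega|_W\|\le\frac12e^{an}$. Let $\|x\|\le1$ and $\|L^{n+1}_\omega x\|\le e^{b(n+1)}$.

Suppose that $\operatorname{dist}(x,W)\ge1/2$. A unit vector $tx+w$ with $w\in W$ then has $|t|\le2$ and $\|w\|\le3$. So $L^{n+1}_\omega$ has norm at most $5e^{b(n+1)}$ on $W+\operatorname{span}x$. This space has codimension less than $d$, which contradicts the bound on $s_d$.

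Hence $x$ is within $1/2$ of some $w\in W$, and $\|L^n_\omega w\|\le e^{an}$. This proves Asc$_n(a,b)$. Proposition 2(ii) now gives an $(a,b)$-splitting with $\dim E=d$. By (1.3), it does not depend on $a$ and $b$.

For $d=d_j$, call this splitting $(E_j,V_{j+1})$, and set $Y_j=E_j\cap V_j$. The splittings are nested, so $V_j=Y_j\oplus V_{j+1}$. The growth assertions, with true limits, follow from (1.1), (1.2) and the inequality $s_{d_j+1}(L^n)\le\|L^n|_{V_{j+1}}\|$.

**The identity $\kappa=\kappa^*$.** This is the classical covering argument; compare [Th]. Recall that $\kappa^*=\lim\frac1n\log\|L^n\|_{ic}$. Here $\|A\|_{ic}$ is the infimum of radii for which finitely many balls cover the image of the unit ball. It is submultiplicative, and
$$\|A\|_{ic}\le\inf_qp_q(A)\le2\|A\|_{ic}.$$
So Kingman's theorem applies to $2\inf_qp_q(L^n)$, and $\kappa^*$ exists.

A closed subspace of codimension less than $k$ is the range of a projection of norm at most $k+1$. Hence $\|A\|_{ic}\le(k+1)c_k(A)$, and $\kappa^*\le\kappa$.

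Conversely, let $s>\kappa^*$. By Kingman's theorem and monotone convergence, there are $N$, $q$ and $\eta>0$ such that $\rho(\omega)=p_q(L^N_\omega)+\eta$ satisfies $\int\log\rho<sN$. The image of the unit ball under $L^N_\omega$ is covered by $q$ balls of radius $\rho(\omega)$. Iterating these covers and comparing volumes in a $k$-dimensional subspace gives
$$s_k(L^{nN}_\omega)\le2q^{n/k}\prod_{i<n}\rho(\sigma^{iN}\omega).$$
The Birkhoff limit of $\log\rho$ under $\sigma^N$ is less than $sN$ on a set of positive measure. Thus $\mu_k\le s+(\log q)/(kN)$, and $\kappa\le s$. This completes part 4.

**The general case.** Since $s_k(BA)\le s_k(B)\|A\|$, we have $\mu_k(\omega)\le\mu_k(\sigma\omega)$. So $\mu_k$ is almost surely constant. Fix $c>\max(0,\mu_1)$, and put
$$Z_M=\{\omega:\|L^n_\omega\|\le Me^{cn}\text{ for all }n\ge0\}.$$
These sets increase to a set of full measure. Fix $M$ with $\mathbb P(Z_M)>0$, and let $\tau$ be the first return time to $Z_M$. The induced cocycle $\hat L_\omega=L_\omega^{\tau(\omega)}$ satisfies
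$$\log^+\|\hat L\|\le\log M+c\tau.$$
It is therefore integrable, by Kac's lemma, and its Bernstein numbers are measurable.

The visit times $t_i$ to $Z_M$ satisfy $i/t_i\to\mathbb P(Z_M)$, so $t_{i+1}-t_i=o(t_i)$. Hence
$$\|L^{n-t_i}_{\sigma^{t_i}\omega}\|\le e^{o(n)}\qquad(t_i\le n<t_{i+1}).$$
Consequently the upper growth rates of vectors, of restricted norms and of Bernstein numbers can all be computed along $(t_i)$. In particular, the exponents of $\hat L$ are $\mu_k/\mathbb P(Z_M)$.

Let $\hat Y_j,\hat V_j$ be the spaces for $\hat L$. Given $\omega$, let $-s\le0\le t$ be the nearest visit times to $Z_M$, and define
$$Y_j(\omega)=L^s_{\sigma^{-s}\omega}\hat Y_j(\sigma^{-s}\omega),\qquad V_j(\omega)=(L^t_\omega)^{-1}\hat V_j(\sigma^t\omega).$$
These families are equivariant. The map $L^t_\omega$ sends $Y_j(\omega)$ bijectively onto $\hat Y_j(\sigma^t\omega)$, so $V_j=Y_j\oplus V_{j+1}$.

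The upper limits in part 1 follow, with convergence along visits to $Z_M$. The upper limits characterize the $V_j$, which therefore do not depend on $M$. Since $\mathbb P(Z_M)\to1$, a diagonal argument gives convergence along a set of density one.

**Uniqueness.** Let $E'$ be an equivariant complement of $V_{j+1}$ whose projection $P'$ is bounded on a set $Z'$ of positive measure. Take any $M$ with $\mathbb P(Z_M\cap Z')>0$. Let $P$ be the corresponding projection for $\hat L$.

For $\omega\in Z_M$ and $x\in E'_\omega$, let $x_{-i}$ be the backward $\hat L$-orbit of $x$ in $E'$. The projections have the same kernel, so
$$x_{-i}=P'Px_{-i}=P'\hat L^{-i}Px.$$
By (1.1), $(I-P)x=\hat L^i(I-P)x_{-i}$ tends to $0$ along backward visits to $Z'$. So $E'$ equals the space $Y_1\oplus\dots\oplus Y_j$ constructed from $Z_M$, for every large $M$. Any two such families $E'$ therefore coincide, and $Y_j=E'\cap V_j$.

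**Part 3.** Put $d=d_j$. Let $y_1,\dots,y_d$ be any basis of $Y_1\oplus\dots\oplus Y_j$ in which $y_k$ lies in the summand with exponent $\mu_k$. Expand the determinants defining $\Delta_d(L^n)$ multilinearly, using this basis and $V_{j+1}$.

Terms with a repeated $y_k$ vanish. Terms involving $V_{j+1}$ have upper growth rate at most $\mu_1+\dots+\mu_{d-1}+\mu_{d+1}$. By hypothesis and Lemma 3, $\frac1n\log\Delta_d(L^n)$ converges to the strictly larger number $\mu_1+\dots+\mu_d$. Hence
$$\liminf_n\tfrac1n\sum_{k\le d}\log\|L^ny_k\|\ge\sum_{k\le d}\mu_k.$$
Each $\frac1n\log\|L^ny_k\|$ has upper limit $\mu_k$, so each converges. This gives the limit for every nonzero vector of each $Y_i$ with $i\le j$, and hence for every $x\notin V_{j+1}$. ∎

## 5. Measurability

Call $L$ *Borel* if $\Omega$ is the completion of a standard Borel probability space, $\sigma$ is Borel, and $\bigsqcup_\omega X_\omega$ has a standard Borel structure for which the following are Borel: the map to $\Omega$, the vector operations, the norm, and $L$.

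**Proposition 4.** *For a Borel cocycle, all $s_k(L^n_\omega)$ and $p_q(L^n_\omega)$ are measurable. The projections in Theorems A and B are Borel maps of the total space over an invariant Borel set of full measure.*

*Proof.* The sets $\{s_k(L^n_\omega)>t\}$ and $\{p_q(L^n_\omega)>t\}$ are projections of Borel sets of finite tuples of vectors. For $s_k$, linear independence and the lower bound on the span can both be tested quantitatively with rational coefficients. These sets are therefore analytic, and so measurable.

By (1.3), the total space of $F$ is Borel and that of $E$ is analytic. The images and preimages used in the inducing construction preserve these properties, once $Z_M$ is replaced by a Borel version. The graph of the projection is $\{(x,y):y\in E,\ x-y\in F\}$, which is analytic. A map between standard Borel spaces with analytic graph is Borel [Ke, Theorem 14.12]. ∎

A strongly measurable cocycle on a separable space over a Lebesgue base is Borel after discarding a null set. Its projections are thus strongly measurable.

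Transfer operators give further examples. Let $T_\omega$ be a jointly Borel family of nonsingular maps of a domain in $\mathbb R^d$. The identity $\int\varphi\,L_\omega f=\int(\varphi\circ T_\omega)f$ and the separability of $L^1$ show that $(\omega,f)\mapsto L_\omega f$ is Borel on $\Omega\times L^1$. So the cocycle is Borel on any Banach space on which it acts boundedly, provided that the space is a Borel subset of $L^1$ with Borel norm. This includes $BV$ in every dimension; the case of $BV[0,1]$ is treated in [Za].

## 6. Proof of Theorem C

For an invertible operator $U$ between Hilbert spaces, put $\chi(U)=\max(\|U\|,\|U^{-1}\|)$. If $U,A,V$ are invertible, then
$$d_H\big(\operatorname{spec}\log|UAV|,\ \operatorname{spec}\log|A|\big)\le\log\chi(U)+\log\chi(V),\tag{6.1}$$
where $d_H$ is Hausdorff distance. The same holds for essential spectra.

Indeed, operator monotonicity of the logarithm gives $\|\log|UA|-\log|A|\|\le\log\chi(U)$. The spectrum and essential spectrum of a self-adjoint operator are $1$-Lipschitz functions of the operator. The factor $V$ is handled by taking adjoints, since $|B|$ and $|B^*|$ are unitarily equivalent for invertible $B$.

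**Constancy.** Birkhoff's theorem shows that $\Lambda_n(\omega)$ is bounded in $n$. So $\Sigma$ and $\Sigma_e$ are nonempty and compact. They are $\sigma$-invariant by (6.1).

The spectrum of $\Lambda_n$ misses an open interval exactly when $f(\Lambda_n)=0$, where $f$ is continuous and nonzero precisely on that interval. The essential spectrum misses it exactly when $f(\Lambda_n)$ is compact. Both are measurable events. Ergodicity, applied to closed intervals with rational endpoints, shows that the two sets are almost surely constant.

**Part 1.** Suppose that $(a,b)\cap\Sigma=\varnothing$, and take $a<a'<b'<b''<b$. For all sufficiently large $n$, the spectrum of $\Lambda_n$ misses $[a',b'']$. Given $x$ as in Asc$_n(a',b')$, put $w=1_{(-\infty,a')}(\Lambda_n)x$. Then $\|L^n_\omega w\|\le e^{a'n}$, and
$$\|x-w\|\le e^{-b''n}\|L^n_\omega x\|\le e^{-b''n}\|L_{\sigma^n\omega}^{-1}\|e^{b'(n+1)}\longrightarrow0.$$
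So Asc$_n$ holds eventually. Des$_n$ is trivial because $L$ is onto. Theorem A gives the splitting.

Conversely, suppose there is an $(a,b)$-splitting. Identify $\mathcal H$ with the external orthogonal sum $E_\omega\oplus F_\omega$ by $x\mapsto(P_\omega x,(I-P_\omega)x)$. This map has $\chi\le2K_\varepsilon(\omega)$. By (6.1),
$$\Sigma=\Sigma(L|_E)\cup\Sigma(L|_F),\qquad\Sigma_e=\Sigma_e(L|_E)\cup\Sigma_e(L|_F).\tag{6.2}$$
By (1.1) and (1.2), $\Sigma(L|_F)\subset(-\infty,a]$ and $\Sigma(L|_E)\subset[b,\infty)$. So $\Sigma$ misses $(a,b)$.

**Part 2.** For small $\delta$ there are a $(\lambda-\delta,\lambda)$-splitting and a $(\lambda,\lambda+\delta)$-splitting. Take $r'$ and $r$ in these intervals, and put $Y_\lambda=E^{r'}\cap F^r$. Nesting gives the decomposition, and (1.1) and (1.2) give both limits.

The event $Y_\lambda=\{0\}$ is measurable and invariant. If it had full measure, the two projections would coincide and form a $(\lambda-\delta,\lambda+\delta)$-splitting. This would contradict part 1.

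**Part 3.** Write $I=(\alpha,\beta)$, and suppose that $r\in I\setminus\Sigma$. Split at $r$. By Proposition 4, the restrictions of $L$ to $E$ and $F$ are Borel cocycles.

In Hilbert space, $\|A\|_{ic}\le\max\operatorname{spec}_{\rm ess}|A|$, with the right side read as $0$ in finite dimension. So (6.2) gives $\kappa^*(L|_F)\le\alpha$. Similarly,
$$\limsup_n\tfrac1n\log\|(L^n_\omega|_E)^{-1}\|_{ic}\le-\beta.$$
By stationarity, the inverse cocycle on $E$, over $\sigma^{-1}$, has $\kappa^*\le-\beta$.

Apply Theorem B(4) to $L|_F$ and to this inverse cocycle. Each splits at every rate above its index of compactness, apart from its exceptional exponents. Above its top exponent, the trivial splitting comes directly from Theorem A. A splitting of the inverse at $-t$ is a splitting of $L|_E$ at $t$, with the summands exchanged.

Adding back the other summand, we obtain splittings of $L$ at all points of $I$ outside a set with no accumulation point in $I$. Across each point of that set, the fast space changes by a finite-dimensional summand. Part 1 completes the proof.

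**Part 4.** There are countably many gaps of $\Sigma$, so all the splittings exist on one set of full measure. Let $x\ne0$ and $r\notin\Sigma$. By (1.1) and (1.2), either the upper growth rate of $x$ is less than $r$, or its lower growth rate is greater than $r$. Such $r$ are dense, so the two rates agree.

For $r\notin\Sigma$, let $\Pi^r_n=1_{(-\infty,r)}(\Lambda_n)$, and let $R^r$ be the orthogonal projection onto $F^r_\omega$. Then
$$\|(I-\Pi_n^r)R^r\|\le e^{-rn}\|L^n_\omega|_{F^r}\|\to0,\qquad\|(I-R^r)\Pi^r_n\|\le\|P^r_\omega\Pi^r_n\|\to0.$$
The second limit follows from (1.2) and $\|L^n_\omega\Pi^r_n\|\le e^{rn}$. Hence $\Pi^r_n\to R^r$ in norm.

Given $\delta>0$, choose $r_0<\dots<r_q$ outside $\Sigma$, with mesh less than $\delta$ and with $\Sigma\subset(r_0,r_q)$. For all sufficiently large $n$,
$$\Big\|\Lambda_n-\sum_{i=1}^qr_i(\Pi^{r_i}_n-\Pi^{r_{i-1}}_n)\Big\|\le\delta.$$
The sums converge in norm, so $(\Lambda_n)$ is Cauchy. Therefore $|L^n_\omega|^{1/n}=e^{\Lambda_n}$ converges in norm. ∎

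## 7. Sharpness

**Both conditions in Theorem A are needed.** Let $S$ be the unilateral shift on $\ell^2$, and take $(a,b)=(-\frac12,\frac12)$.

The operator $2S$ satisfies Asc$_n$ for all sufficiently large $n$. It has no splitting, because $F=\{0\}$ and $2S$ is not onto.

The operator $2S^*$ satisfies Des$_n$, and $\operatorname{spec}|(2S^*)^n|=\{0,2^n\}$. It has no splitting either: the closed space $F$ would contain all finitely supported vectors, although $\|(2S^*)^n\|=2^n$. So a gap in the singular values alone is not enough for non-invertible operators.

**The alternatives in Theorem C occur.** Take the bilateral weighted shift with weights $2$ at negative indices and $1/2$ elsewhere. It has $\Sigma_e=\{\pm\log2\}$ and $\Sigma=[-\log2,\log2]$. If instead the weights $2$ and $1/2$ alternate in blocks of rapidly increasing length, a basis vector has no Lyapunov exponent. So the hypothesis of part 4 cannot be dropped.

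**Upper limits are needed in Theorem B.** Let $\xi\circ\sigma^n$ be independent and nonnegative, with $\mathbb E\xi=\infty$. Consider the scalar cocycle $L_\omega=e^{\xi(\omega)-\xi(\sigma\omega)}$. Then $\frac1n\log L^n_\omega$ has upper limit $0$ and lower limit $-\infty$.

**Convergence in probability cannot replace (1.4).** We use the classical random affine recursion. Let $B\circ\sigma^n\ge1$ be independent, with $\mathbb P(\log B>t)=1/(t\log t)$ for large $t$, and put
$$L_\omega=\begin{pmatrix}1/2&B(\omega)\\0&1\end{pmatrix}.$$
We have $1\le\|L^n\|\le2+2\max_{i<n}B\circ\sigma^i$ and $\det L^n=2^{-n}$. So $\frac1n\log s_1(L^n)\to0$ and $\frac1n\log s_2(L^n)\to-\log2$ in probability.

A measurable equivariant line other than the first axis would be spanned by $(z(\omega),1)$, where
$$z(\omega)=2^{-n}z(\sigma^{-n}\omega)+\sum_{i=1}^n2^{1-i}B(\sigma^{-i}\omega).$$
The first term tends to $0$ in probability. The sum diverges almost surely by Borel–Cantelli, since $\mathbb E\log B=\infty$. Hence there is no measurable Oseledets splitting.
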